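\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cM}{\overline{\M}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Enumerative $P=W$ from a Hecke involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
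In rank $2$, the $P=W$ theorem can be phrased in terms of intersection numbers on the divisor at infinity of the Higgs moduli space. Chiarello, Hausel and Szenes proved the top defect part of this statement for the classes $\beta^k$, using equivariant localization and residue calculus. We give a short proof of their theorem, including uniqueness and the explicit formula. A single Hecke involution yields two recursions, which reduce every intersection number we need to the volume of a Hitchin fiber. As a complement, we combine these numbers with the Hard Lefschetz theorems to obtain the whole enumerative $P=W$ statement for $\mathrm{PGL}_2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higgs bundles and the divisor at infinity}\label{spaces}

Fix a smooth complex projective curve $C$ of genus $g\ge2$, with canonical bundle $K$, and a point $o\in C$. Put $N=3g-3$. Cohomology has complex coefficients.

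Let $L$ be $K$ or $K(o)$. We consider pairs $(E,\Phi)$, where $E$ is a rank-$2$ bundle on $C$ and $\Phi\in H^0(\End_0E\otimes L)$ is trace-free. Our structure group is $\mathrm{PGL}_2$, so $E$ is taken up to twisting by line bundles and has a degree $d\in\Z/2$. A pair is \emph{stable} if every $\Phi$-invariant line subbundle has degree less than $\frac12\deg E$. Stable pairs form an orbifold (a smooth Deligne--Mumford stack) $\M^L_d$ of dimension $3\deg L$. The Hitchin map $h=\det\Phi\in H^0(L^2)$ is proper on the moduli space of semistable pairs. For these facts see \cite[Theorem 6.1 and \S7]{Ni}.

Dividing by the rescaling of $\Phi$ gives orbifolds
\[
Z^L_d=\bigl(\M^L_d\setminus h^{-1}(0)\bigr)/\C^\times,
\qquad h\colon Z^L_d\to\PP H^0(L^2),
\]
which are compact for $d=1$. We write $\M=\M^K_1$ and $Z=Z^K_1$. The space $Z$ has dimension $2N-1$ and maps to $\PP^{N-1}$. It is the divisor at infinity in Hausel's compactification $\cM=\M\cup Z$ \cite{Ha}.

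\subsection{Tautological classes, weight and defect}

The universal Higgs field on $Z^L_d\times C$ is a section of $\End_0\bE\otimes L\otimes\cO(1)$, where $\cO(1)$ is the line bundle coming from the $\C^\times$-quotient. Set $\eta=c_1(\cO(1))$. As $h$ is quadratic, it pulls the hyperplane class back to $2\eta$.

Let $\omega\in H^2(C)$ be the point class, and let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(C)$, with $e_ie_{i+g}=\omega$. Define classes $\alpha,\psi_i,\beta,\gamma$ of degrees $2,3,4,6$ by
\begin{equation}\label{classes}
B:=-c_2(\End\bE)=\beta-4\psi-2\alpha\omega,\qquad
\psi=\sum_{i=1}^{2g}\psi_ie_i,\qquad \psi^2=-\gamma\omega .
\end{equation}
Thus $\gamma=2\sum_{i\le g}\psi_i\psi_{i+g}$.\footnote{With this sign, the $\omega$-component of $-B^2/4$ is $\alpha\beta+4\gamma$, which is the normalization used in the computations of \cite{CHS}. The sign of $\gamma$ has no bearing on existence or uniqueness below.} The same formulas define classes on $\M$ and $\cM$.

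We give $\eta$ \emph{weight} $0$, and each of $\alpha,\psi_i,\beta$ weight $2$, so that $\gamma$ has weight $4$. The \emph{defect} of a monomial is its degree minus its weight. In particular,
\[
\df\alpha=0,\qquad \df\beta=\df\gamma=\df\eta=2 .
\]
As in \cite{CHS}, the defect of a polynomial in $\alpha,\beta,\gamma,\eta$ is the least defect of its monomials.

\subsection{The enumerative $P=W$ statement}

The $P=W$ theorem of de Cataldo, Hausel and Migliorini \cite{dCHM} matches the perverse filtration of $h$ on $H^*(\M)$ with the weight filtration of the character variety. Chiarello, Hausel and Szenes translated it into a statement about intersection numbers on $Z$. Their main theorem \cite[Theorems 4.1, 4.4 and 4.7]{CHS} is the top defect part of that statement for $\beta^k$. We write $[t^k]$ for the coefficient of $t^k$.

\begin{theorem}[Chiarello--Hausel--Szenes]\label{main}
Let $g\ge 2$ and $1\le k\le g-1$, and let $V_k\subset\C[\alpha,\beta,\gamma,\eta]$ be the span of the monomials of degree $4k$ and defect $2k$. The polynomials $G\in V_k$ such that
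\begin{equation}\label{eq}
\int_Z\eta^{3g-3-2k}\,G\,P=0\qquad\text{for all $P$ with }\df P=2k-2
\end{equation}
form a line, spanned by
\[
G_k=[t^k]\;(1+\beta t)^{g-k-2}(1+2\beta t)^g
\exp\Bigl(2\eta\alpha t-\frac{8\eta\gamma t^2}{1+2\beta t}\Bigr).
\]
The coefficient $c_k$ of $\beta^k$ in $G_k$ is positive. Hence \eqref{eq} has exactly one solution in $V_k$ of the form $\beta^k+\eta F_k$, namely $G_k/c_k$.
\end{theorem}

Terms of higher defect can be added to $F_k$ without affecting \eqref{eq}, by Theorem \ref{numbers} below. So here, as in \cite{CHS}, uniqueness concerns the part of defect $2k-2$.

The proof in \cite{CHS}, the only one we know of, starts from the formula of Thaddeus and Zagier for the intersection numbers of the moduli space of stable bundles. It computes and sums the contributions of all $\C^\times$-fixed components of $\M$, passes to $Z$ by Kalkman's formula, and exchanges two contours to isolate the ``Bethe pole''. The resulting residue formula has been extended to parabolic Higgs bundles in \cite{Tr}, again by localization. The proofs of $P=W$ in \cite{dCHM,MS,HMMS,MSY} imply that $\beta^k$ has some lift satisfying \eqref{eq}, but they are much longer and do not address the formula or its uniqueness.

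Our proof bypasses the residue formula and everything that goes into it. Apart from \S\ref{spaces}, the only fact about $\M$ that it uses is $H^2(\M)=\C\alpha$ \cite{HT1}. The intersection numbers it produces also lead to the following complement, on which Theorem \ref{main} does not depend.

\begin{theorem}\label{full}
\textup{(a)} $P_iH^*(\M)=W_{2i}H^*(\M)$ for all $i$.

\textup{(b)} For $l,m\ge0$ with $2l+2m\le 3g-3$, there is $q\in\C[\alpha,\beta,\gamma,\eta]$ such that
\[
\int_Z\eta^{3g-3-2l-2m}(\beta^l\gamma^m+\eta q)\,x=0\qquad\text{for all }x\in H^*(Z).
\]
\end{theorem}

Part (a) is due to \cite{dCHM}, and its equivalence with (b) is \cite[Theorem 2.2]{CHS}. What we add is a proof through intersection numbers, as proposed in \cite{CHS}.

Several of our tools come from earlier work. Hecke correspondences go back to Narasimhan and Ramanan \cite{NR}, and our involution is the length-zero element in Yun's affine Weyl group action \cite{Yu}. Affine Weyl symmetry is used to compute indices on moduli of bundles in \cite{TW,SzT}. The closest precedent is \cite{HMMS}, from which we take the idea of working over integral spectral curves, where modifications preserve stability. The comparison of $K$ with $K(o)$ through the class $\eta^2-\beta$ follows \cite{HT2}.

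\subsection{Contents of the paper}

In Section 2 we construct the involution and compute the intersection numbers of weight at most $2N$ that we need. In Section 3 we deduce Theorem \ref{main}. Section 4 proves Theorem \ref{full}.

\section{Integration on $Z$}

\subsection{A slice without reducible pairs}

From now on $L=K(o)$. If $\Phi$ preserves a line subbundle, it acts on it by some $s\in H^0(L)$, and then $\det\Phi=-s^2$. Since $h^0(L)=g$, the squares form a subvariety of dimension $g-1$ in $\PP H^0(L^2)$. A general linear subspace $\Pi$ of codimension $g$ misses it. Put
\[
X_d=h^{-1}(\Pi)\subset Z^L_d,\qquad X=X_0\sqcup X_1 .
\]
A pair with $[\det\Phi]\in\Pi$ has no invariant line subbundle, so it is automatically stable. Hence $X$ parametrizes \emph{all} such pairs up to rescaling. It is compact by properness of the Hitchin map, and smooth by Bertini's theorem.

The class of $X_1$ in $Z^L_1$ is $(2\eta)^g$. Also, $Z\subset Z_1^L$ is the zero scheme of $\Phi(o)$, a section of the rank-$3$ bundle $\End_0\bE_o\otimes\cO(1)$. It has codimension $3$, so its class is the Euler class $\eta(\eta^2-\beta)$. Therefore, for every polynomial $x$ in $\alpha,\beta,\gamma,\eta$,
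\begin{equation}\label{slice}
\int_{X_1}(\eta^2-\beta)\,x=2^g\int_Z\eta^{g-1}x .
\end{equation}
Slicing $Z$ itself would give $\eta^g$ in place of $\eta^{g-1}$, and we would lose the case $k=g-1$.

\subsection{The Hecke involution}

Let $\pi\colon\widetilde X\to X\times C$ be the $\PP^1$-bundle whose fiber over $(E,\Phi,c)$ consists of the lines $\ell\subset E_c$. Define $\pi\colon\widetilde Z\to Z\times C$ likewise. Put $Q=E_c/\ell$ and $y=c_1(\Hom(\ell,Q))$. The Chern roots of $\End_0\bE$ are $0,\pm y$, and $y$ has degree $2$ on the fibers. Thus
\begin{equation}\label{push}
y^2=B,\qquad \pi_*y^{2i}=0,\qquad \pi_*y^{2i+1}=2B^i .
\end{equation}

Let $Y=Y_0\sqcup Y_1\subset\widetilde X$ be the locus where $\Phi(c)$ preserves $\ell$, that is, the zero scheme of the induced map $\ell\to Q\otimes L\otimes\cO(1)$. This map does not vanish identically on any component: $\Phi(c)\neq0$ for general $c$, and a nonzero trace-free matrix does not preserve every line. So $Y$ is a divisor, and
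\begin{equation}\label{classY}
[Y]\equiv\eta+y \pmod\omega .
\end{equation}

For $(E,\Phi,c,\ell)\in Y$, let $E'$ be the kernel of the map of sheaves $E\to E_c/\ell$, and let $\ell'\subset E'_c$ be the image of $E(-c)$. The field $\Phi$ preserves each term of the chain
\[
E\supset E'\supset E(-c)\supset E'(-c),
\]
and its determinant is the same on each. We can therefore define
\[
\sigma\colon Y\to Y,\qquad (E,\Phi,c,\ell)\mapsto(E',\Phi,c,\ell').
\]
The construction works in families and commutes with twisting $E$. Applied twice, it twists by $\cO(-c)$. So $\sigma$ is an involution of $Y$, and it exchanges $Y_0$ and $Y_1$.

\begin{lemma}\label{action}
The map $\sigma^*$ fixes $\eta$ and $H^*(C)$, and $\sigma^*\psi=\psi-gy\omega$. Modulo $\omega$,
\[
\sigma^*y\equiv-y,\qquad\sigma^*\alpha\equiv\alpha+y,\qquad
\sigma^*\beta\equiv\beta,\qquad\sigma^*\gamma\equiv\gamma-y\psi .
\]
\end{lemma}

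\begin{proof}
The involution changes neither $c$ nor $\cO(1)$. We have $\ell'\cong Q\otimes K_c$ and $E'_c/\ell'\cong\ell$, which gives $\sigma^*y$.

For the rest we may assume that $\bE$ exists as a vector bundle. Indeed, it does so after pulling back to the stack of pairs with fixed determinant, and this pullback is injective on cohomology. On $Y\times C$, mark the classes of the second factor by a prime. The graph of $c$ has class
\[
\Delta=\omega+\omega'+\sum_{i\le g}(e_{i+g}e_i'-e_ie'_{i+g}),
\qquad \Delta^2=(2-2g)\omega\omega' .
\]
With $\rho=c_1(Q)$, we have $\ch\bE'=\ch\bE-e^\rho(1-e^{-\Delta})$ and $c_1(\bE)\Delta=(2\rho-y)\Delta$. So replacing $\bE$ by $\bE'$ changes $-c_2(\End\bE)=4\ch_2(\bE)-c_1(\bE)^2$ by
\[
(-4\rho\Delta+2\Delta^2)+(2c_1(\bE)\Delta-\Delta^2)=-2y\Delta+\Delta^2 .
\]
Comparing K\"unneth components with \eqref{classes}, we find, for $i\le g$,
\begin{align*}
\sigma^*\alpha&=\alpha+y+(g-1)\omega, & \sigma^*\psi_i&=\psi_i+\tfrac12ye_{i+g},\\
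\sigma^*\beta&=\beta-2y\omega, & \sigma^*\psi_{i+g}&=\psi_{i+g}-\tfrac12ye_i .
\end{align*}
Substituting into the definitions of $\psi$ and $\gamma$ completes the proof.
\end{proof}

\begin{proposition}\label{hecke}
Let $\mu=\eta^j\beta^b\gamma^n$ with $j\ge g-1$, and let $r\ge0$. Then
\[
\int_{\widetilde Z}\mu\,(\eta+y)^2(\alpha+y)^r\,\theta=0
\qquad\text{for }\theta=\omega\text{ and for }\theta=\psi-(g-n)y\omega .
\]
\end{proposition}

\begin{proof}
Let $\xi=\omega$ in the first case and $\xi=\psi$ in the second, and put
\[
f=(\eta^2-\beta)\,\eta^{j-g+1}\alpha^r\beta^b\gamma^n\xi .
\]
Both $\xi$ and $\sigma^*\xi$ are killed by $\omega$, so all other factors may be computed modulo $\omega$. By \eqref{classY},
\[
\int_{\widetilde X_1}(\eta+y)^2\sigma^*f
=\int_{Y_1}\sigma^*\bigl((\eta-y)f\bigr)
=\int_{Y_0}(\eta-y)f
=\int_{\widetilde X_0}(\eta^2-B)f .
\]
The last integral vanishes, because its integrand is pulled back from $X_0\times C$.

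By Lemma \ref{action} and $\psi^2=-\gamma\omega$, we have $\sigma^*(\gamma^n\omega)=\gamma^n\omega$ and
\[
\sigma^*(\gamma^n\psi)=(\gamma-y\psi)^n(\psi-gy\omega)
=\gamma^n\bigl(\psi-(g-n)y\omega\bigr).
\]
So in both cases $\sigma^*f=(\eta^2-\beta)\eta^{j-g+1}(\alpha+y)^r\beta^b\gamma^n\theta$. Now push forward to $X_1$ using \eqref{push}, and apply \eqref{slice}.
\end{proof}

\begin{remark}
Summing the relations for $\theta=\omega$ against $A^r/r!$ and taking the odd part in $y$ produces the factor $(\eta+y)^2e^{Ay}-(\eta-y)^2e^{-Ay}$. Its vanishing is the Bethe equation, which appears in \cite{CHS} after summing over the fixed components.
\end{remark}

\subsection{The intersection numbers of small weight}

Write $(g)_n=g(g-1)\cdots(g-n+1)$.

\begin{theorem}\label{numbers}
There is a constant $\kappa\ne0$ such that every monomial $x=\eta^j\alpha^r\beta^b(4\gamma)^n$ of degree $4N-2$ with $j\ge g-1$ satisfies
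\[
\int_Zx=\begin{cases}0&\text{if }\wt x<2N,\\
\kappa\,(-2)^{b+n}\,r!\,(g)_n&\text{if }\wt x=2N.\end{cases}
\]
\end{theorem}

\begin{proof}
Give $y$ weight $1$ and $H^*(C)$ weight $0$. By \eqref{push}, pushing forward from $\widetilde Z$ to $Z$ lowers weights by $1$. In order of decreasing weight,
\[
(\eta+y)^2(\alpha+y)^{r+1}=\alpha^{r+1}y^2+\bigl(2\eta\alpha^{r+1}y+(r+1)\alpha^ry^3\bigr)+\cdots .
\]
The classes $y^2\omega$, $y^2\psi$ and $y\psi$ push forward to $0$, while $y\omega$, $y^3\omega$ and $y^3\psi$ push forward to $2$, $2\beta$ and $8\gamma$. So Proposition \ref{hecke}, with $r+1$ in place of $r$, reads
\begin{align}
\int_Z\mu\,\bigl((r+1)\,\alpha^r\beta+2\eta\,\alpha^{r+1}+\cdots\bigr)&=0,\label{rel1}\\
\int_Z\mu\,\bigl((r+1)\,\alpha^r\,4\gamma-(g-n)\,\alpha^{r+1}\beta+\cdots\bigr)&=0.\label{rel2}
\end{align}
Here $n$ is the exponent of $\gamma$ in $\mu$, and the dots are polynomials in $\alpha,\beta,\gamma,\eta$ of smaller weight.

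We use induction on $\wt x=2w\le2N$. For fixed $w$, the pair $(b,n)$ determines $r=w-b-2n$ and $j=2N-1-w-b-n$. Put $I(b,n)=\frac1{r!}\int_Zx$. In weight $2w$, the dotted terms integrate to zero by induction, as $\eta^{g-1}$ divides $\mu$. Thus \eqref{rel1} and \eqref{rel2} become
\begin{align*}
I(b,n)&=-2\,I(b-1,n)&&(b\ge1),\\
I(b,n)&=(g-n+1)\,I(b+1,n-1)&&(n\ge1).
\end{align*}
Neither step decreases $j$ or $r$, so we can iterate and obtain
\[
I(b,n)=(-2)^{b+n}(g)_n\,I(0,0),\qquad I(0,0)=\frac1{w!}\int_Z\eta^{2N-1-w}\alpha^w .
\]
Recall that $2\eta$ is pulled back from $\PP^{N-1}$. If $w<N$, this gives $I(0,0)=0$. If $w=N$, then $\kappa:=I(0,0)$ is a positive multiple of the integral of $\alpha^N$ over a general Hitchin fiber in $\M$. This is nonzero: $\M$ is quasiprojective and $H^2(\M)=\C\alpha$, so $\alpha$ is a nonzero multiple of an ample class.
\end{proof}

\section{The top defect pairing}

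We now prove Theorem \ref{main}. Throughout, $1\le k\le g-1$. Then $N-2k\ge g-1$, so Theorem \ref{numbers} applies to the integrals in \eqref{eq}.

\subsection{The equations}

The space $V_k$ has the basis
\[
m_{ij}=\frac{(2\eta\alpha)^i}{i!}\,\frac{(-8\eta\gamma)^j}{j!}\,\beta^{k-i-2j},
\qquad i,j\ge0,\quad i+2j\le k .
\]
All of these except $m_{00}=\beta^k$ are divisible by $\eta$.

Only the monomials of $P$ of degree $2N-2$ contribute to \eqref{eq}. Those of defect greater than $2k-2$ give integrands of weight less than $2N$, and so contribute zero. Those of defect $2k-2$ are, up to scalars,
\[
P_{bn}=\eta^{k-1-b-n}\alpha^r\beta^b(4\gamma)^n,\qquad r=N-k-b-2n,
\]
where $(b,n)$ runs over the triangle
\[
T=\{(b,n)\in\Z_{\ge0}^2 : b+n\le k-1\}.
\]
Every point of $T$ occurs, since $r\ge N-3k+2>0$. By Theorem \ref{numbers},
\[
\int_Z\eta^{N-2k}m_{ij}P_{bn}
=\kappa\,(-2)^{k+b+n}\,r!\,(g)_n\cdot\binom{-r-1}{i}\binom{g-n}{j}.
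\]
The factor in front of the binomials is independent of $(i,j)$, and it is nonzero because $n<g$. Hence $G=\sum a_{ij}m_{ij}$ satisfies \eqref{eq} if and only if the polynomial
\[
p_G(b,n)=\sum_{i+2j\le k}a_{ij}\binom{-r-1}{i}\binom{g-n}{j},
\qquad r=N-k-b-2n,
\]
vanishes on $T$.

\subsection{Existence}

This step is the generating function identity from the proof of \cite[Proposition 4.3]{CHS}. The coordinates of $G_k$ are
\[
a_{ij}=[t^k]\;(1+t)^{g-k-2}(1+2t)^g\;t^i\Bigl(\frac{t^2}{1+2t}\Bigr)^j,
\]
and this expression is zero when $i+2j>k$. Summing two binomial series gives
\begin{align*}
p_{G_k}(b,n)&=[t^k]\;(1+t)^{g-k-2}(1+2t)^g\,(1+t)^{-r-1}\Bigl(\frac{(1+t)^2}{1+2t}\Bigr)^{g-n}\\
&=[t^k]\;(1+t)^b(1+2t)^n .
\end{align*}
This vanishes on $T$, where $b+n<k$. Writing $1+2t=(1+t)+t$, we also get
\[
c_k=a_{00}=\sum_{s=0}^k\binom gs\binom{2g-2-k-s}{k-s},
\]
which is positive since $2g-2-k\ge k$.

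\subsection{Uniqueness}

Let $G$ be a solution with $a_{k0}=0$. All the other indices satisfy $i+j\le k-1$, so $p_G$ has total degree at most $k-1$. Expand it in the basis $\binom bu\binom nv$, $(u,v)\in T$. Evaluating at the points of $T$ in order of increasing $u+v$ shows that $p_G=0$.

Since $-r-1$ and $g-n$ are affine coordinates on the $(b,n)$-plane, the products $\binom{-r-1}i\binom{g-n}j$ are linearly independent. Thus $G=0$. The space of solutions therefore has dimension at most one, and Theorem \ref{main} is proved. \qed

\section{The full enumerative statement}

Here we deduce Theorem \ref{full} from the vanishing part of Theorem \ref{numbers}.

\subsection{The two filtrations}

We quote three groups of results, all independent of $P=W$.

\smallskip
\noindent\emph{The weight filtration.} The classes $\alpha,\beta,\psi_i$ generate $H^*(\M)$ \cite{HT1}. Weight is a grading of this ring, and $W_{2i}$ is the part of weight at most $i$ \cite[\S4.1]{HRV}. By the curious Hard Lefschetz theorem \cite[Theorem 1.1.5]{HRV}, $\alpha^i$ maps weight $N-i$ isomorphically onto weight $N+i$. With $z$ recording weight and $t$ degree, the Poincar\'e polynomial is \cite[Theorem 1.1.3]{HRV}
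\begin{multline*}
\frac{(z^2t^3+1)^{2g}}{(z^2t^2-1)(z^2t^4-1)}
+(zt^2)^{2g-2}\biggl(\frac{(z^2t+1)^{2g}}{(z^2-1)(z^2t^2-1)}\\
-\frac{(zt+1)^{2g}}{2(zt^2-1)(z-1)}-\frac{(zt-1)^{2g}}{2(zt^2+1)(z+1)}\biggr).
\end{multline*}
After the substitution $z=s/t$, the variable $t$ records defect, and each term is $O(t^{2g-2})$ as $t\to\infty$. So monomials of defect greater than $2g-2$ vanish in $H^*(\M)$.

\smallskip
\noindent\emph{The compactification} \cite{Ha,HRV2}. The space $\cM$ is a projective orbifold of dimension $2N$, with $[Z]=\eta$. The Hitchin map extends to $\bar h\colon\cM\to\PP^N$, and the hyperplane class pulls back to $2\eta$. By Kirwan surjectivity, $\alpha,\beta,\psi_i,\eta$ generate both $H:=H^*(\cM)$ and $H^*(Z)$. Restriction identifies $H/\eta H$ with $H^*(\M)$.

\smallskip
\noindent\emph{The perverse filtration} \cite[\S2]{dCM}. The complex $R\bar h_*\C$ splits as $\bigoplus_p\mathcal P_p[-N-p]$, with each $\mathcal P_p$ perverse. This gives a decomposition $H=\bigoplus H_p$ preserved by $\eta$, and a compatible decomposition of $H^*(\M)$, whose summands with $p\le i$ make up $P_i$. The maps
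\begin{equation}\label{HL}
\eta^i\colon H_p^{N+p-i}\to H_p^{N+p+i},\qquad
\alpha^i\colon\Gr^P_{N-i}H^*(\M)\to\Gr^P_{N+i}H^*(\M)
\end{equation}
are isomorphisms; here $\alpha P_i\subset P_{i+2}$. These results apply to orbifolds, whose cohomology agrees with their intersection cohomology.

\subsection{A vanishing lemma}

Integrals of polynomials in $\alpha,\beta,\psi_i,\eta$ are locally constant as $C$ varies. They are therefore invariant under the monodromy group $\Sp(2g,\Z)$ acting on the $\psi_i$, and hence under its Zariski closure $\Sp(2g,\C)$. The invariants in the exterior algebra on the $\psi_i$ are the polynomials in $\gamma$. So the projection $x\mapsto x^\natural$ onto invariants takes values in polynomials in $\alpha,\beta,\gamma,\eta$. It is linear over these, and it preserves degree, weight and integrals.

\begin{lemma}\label{vanish}
Let $x,x'$ be monomials in $\alpha,\beta,\psi_i$, each of defect at most $2g-2$, with $\wt(xx')<2N$. Then $\int_{\cM}\eta^jxx'=0$ for all $j\ge0$.
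\end{lemma}

\begin{proof}
Weights are even, so in top degree $2j\ge4N-(2N-2)-(4g-4)=2g$. The integral then equals $\int_Z\eta^{j-1}(xx')^\natural$, which vanishes by Theorem \ref{numbers}.
\end{proof}

\subsection{Proof of Theorem \ref{full}}

As in \cite{dCHM}, we play the relative and curious Hard Lefschetz theorems against each other. We do so by comparing norms of filtrations, in the spirit of Kempf \cite{Ke}.

Choose a basis $(x_s)$ of $H^*(\M)$, with $x_s$ of degree $d_s$, adapted to both filtrations. Let $p_s$ and $w_s$ be minimal with $x_s\in P_{p_s}\cap W_{2w_s}$, and put $l_s=N+p_s-d_s$. Write $x_s$ as a combination of monomials of degree $d_s$, weight at most $w_s$ and defect at most $2g-2$. The same expression defines a lift $\tilde x_s\in H$.

By the first isomorphism in \eqref{HL}, $H_p$ is a direct sum of $\eta$-strings, and a string starting in degree $d$ has length $N+p-d+1$. Hence (compare \cite[Proposition 2.1]{CHS})
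\begin{equation}\label{kernel}
\text{the image of $\ker\eta^j$ in $H/\eta H$ is spanned by the $x_s$ with $l_s<j$.}
\end{equation}
This image is the kernel of the surjection $\eta^j\colon H/\eta H\to\eta^jH/\eta^{j+1}H$. It follows that all $l_s\ge0$, and that the classes $\eta^j\tilde x_s$ with $0\le j\le l_s$ form a basis of $H$.

The Poincar\'e pairing on $H$ has nonzero determinant. So some permutation of this basis sends each element to one with which it pairs nontrivially. By Lemma \ref{vanish}, $\eta^j\tilde x_s$ and $\eta^{j'}\tilde x_{s'}$ can pair nontrivially only if $w_s+w_{s'}\ge2N$. Summing over the basis gives
\[
\sum_s(N+1+p_s-d_s)(w_s-N)\ge0 .
\]
By curious Hard Lefschetz, the numbers $w_s-N$ with a fixed value of $d_s-w_s$ are symmetric about $0$. Thus
\[
\sum_s(N+1+w_s-d_s)(w_s-N)=0 .
\]
Subtracting, we get $\sum_s(p_s-w_s)(w_s-N)\ge0$, that is,
\begin{equation}\label{norm}
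\sum_s(p_s-N)^2\ \ge\ \sum_s(w_s-N)^2+\sum_s(p_s-w_s)^2 .
\end{equation}

Next, suppose that an operator $e$ of degree $2$ on a graded space $U=\bigoplus U_i$ satisfies Hard Lefschetz about $N$. Then
\[
\sum_i(i-N)^2\dim U_i=2\sum_{a\ge1}a\,\rk(e^a),
\]
since both sides equal $n(n^2-1)/3$ on a string of length $n$. Apply this to $\alpha$ acting on $H^*(\M)$, graded by weight, and on $\Gr^PH^*(\M)$. The rank of a filtered map cannot increase on passing to the associated graded, so
\[
\sum_s(p_s-N)^2\le\sum_s(w_s-N)^2 .
\]
Together with \eqref{norm}, this forces $p_s=w_s$ for all $s$, which proves (a).

By (a), $\beta^l\gamma^m$ lies in $P_{2l+4m}H^{4l+6m}(\M)$. By \eqref{kernel}, there is then a polynomial $q$ in $\alpha,\beta,\psi_i,\eta$ with
\[
\eta^{N+1-2l-2m}(\beta^l\gamma^m+\eta q)=0\quad\text{in }H .
\]
The ideal of relations of $H$ is the radical of an $\Sp(2g,\C)$-invariant pairing, so we may replace $q$ by $q^\natural$. Every class on $Z$ extends to $\cM$, and $\int_Zv=\int_{\cM}\eta v$ for $v\in H$. This proves (b). \qed

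\end{document}
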